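\documentclass{llncs}
\usepackage{amsmath,amssymb}

\def\ra{\rightarrow}
\def\la{\leftarrow}
\def\sk{\mathrm{sk}}
\def\nf{\mathrm{nf}}
\def\src{\mathrm{src}}
\def\tgt{\mathrm{tgt}}
\def\up{\mathrm{up}}
\def\low{\mathrm{low}}
\def\nil{\mathrm{nil}}

\begin{document}

\title{A Dichotomy for Typability in the Lambda-Pi-Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We determine the contexts of the $\lambda\Pi$-calculus in which typability
of pure terms is decidable. In the contexts we call simple, it is decidable in
polynomial time. In every other context it is complete for the recursively
enumerable sets. As soon as the type of one declared object has a dependent
product, this holds for normal terms whose only abstraction is one occurrence of
$\lambda y.y$. This bound is optimal: for terms without abstraction,
typability is decidable in every context.
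\end{abstract}

\section*{Introduction}

In a language such as Elf \cite{Pfenning}, a logic is specified by a context of
the $\lambda\Pi$-calculus \cite{HHP} and its proofs are terms typed in this
context. The context is written once and then used for many terms. A programmer
who wishes to omit the types of variables thus needs a type inference algorithm
for this particular context.

Dowek \cite{Dowek} proved that such an algorithm need not exist. He gave one
context, with seven declarations, in which typability is undecidable, and he
observed that it is decidable in the empty context. Schubert \cite{Schubert}
later showed that type inference is decidable for terms which represent proofs
of first order logic, and that it is not enough for this that the context and
the type be first order. We know of no earlier classification of the contexts.

We give such a classification here. Call a context {\it simple} if the types of
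its objects are built with non-dependent arrows and use each type family with at
most one list of arguments. Typability in a simple context is decidable in
polynomial time (Theorem~\ref{simple}). In {\it every} other context it is
undecidable (Theorem~\ref{main}). Type checking of pure terms is classified in
the same way (Corollary~\ref{check}).

We also determine how many abstractions are needed. The reduction of
\cite{Dowek} uses several for each pair of words of a Post problem. We show that
a single one suffices in every context in which the type of an object has a
dependent product, and in particular in the context of \cite{Dowek}. Without
abstraction, typability is decidable, with no restriction on the context or on
the order of the types (Theorem~\ref{free}). In the non-simple contexts without
dependent product, a number of abstractions depending only on the context
suffices, and this number cannot be bounded uniformly
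(Proposition~\ref{unbounded}).

Several ideas are borrowed. The coding of words by composition of functions, and
the use of the identity to control an unknown, are due to Huet \cite{Huet}.
Dowek \cite{Dowek} showed how to place the unknown in the type of a variable and
how to express equations by applications. Writing an equation twice with
different constants is a device used by Goldfarb \cite{Goldfarb}. Our form of
the Post problem is in the tradition of the equality sets of \cite{ER} and the
shifted equality sets of \cite{HHHL}. What we add is a way to extract a
dependent type from an arbitrary non-simple context, a way to share one
abstraction between all the equations, and a pruning argument for terms without
abstraction.

\section{The Lambda-Pi-Calculus}

Terms are given by
$$T~::=~Type~|~Kind~|~x~|~(T~T)~|~\lambda x:T.T~|~\Pi x:T.T$$
and are identified up to the names of bound variables. We write $A \ra B$ for
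$\Pi x:A.B$ if $x$ is not free in $B$. Otherwise the product is {\it dependent}.
Conversion $\cong$ is $\beta$-conversion, as in \cite{Dowek}, and $\nf(t)$ is
the normal form of $t$. The empty context is well-formed. If
$\Gamma \vdash A:s$, where $s$ ranges over $Type$ and $Kind$, and $x$ is new,
then $\Gamma[x:A]$ is well-formed. In a well-formed context $\Gamma$ we have
$\Gamma \vdash Type:Kind$, and $\Gamma \vdash x:A$ for each declaration $x:A$.
The other rules are
$$\frac{\Gamma \vdash A:Type \quad \Gamma[x:A] \vdash B:s}
       {\Gamma \vdash \Pi x:A.B:s}
\qquad
\frac{\Gamma \vdash \Pi x:A.B:s \quad \Gamma[x:A] \vdash t:B}
       {\Gamma \vdash \lambda x:A.t:\Pi x:A.B}$$
$$\frac{\Gamma \vdash t:\Pi x:A.B \quad \Gamma \vdash u:A}
       {\Gamma \vdash (t~u):B[x \la u]}
\qquad
\frac{\Gamma \vdash t:A \quad \Gamma \vdash B:s \quad A \cong B}
       {\Gamma \vdash t:B}$$
We use freely the standard properties \cite{Barendregt,HHP}: confluence, strong
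normalization, subject reduction, inversion of the rules, substitution,
weakening, strengthening, uniqueness of types up to conversion, and decidability
of the judgements.

Terms of type $Kind$ are {\it kinds}, terms of type $Type$ are {\it types}, and
terms whose type is a type are {\it objects}. A variable declared with a type is
an {\it object variable}, and one declared with a kind is a {\it family
variable}. A normal type is either a product of normal types or an {\it atom}
$(P~u_1 \ldots u_k)$, where the {\it head} $P$ is a family variable and the
$u_i$ are normal objects.

All contexts are assumed well-formed. We assume, without loss of generality,
that the declarations of contexts and the annotations of abstractions are normal.
{\it The} type of a term means its normal type. A normal object which is not an
abstraction is {\it neutral}. Substituting neutral objects in a normal term
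gives a normal term, so no part of the term is erased.

\section{Typability in Simple Contexts}

\begin{definition}
The {\it pure terms} are given by $T ::= x~|~(T~T)~|~\lambda x.T$. The
{\it content} $|t|$ of an object $t$ is the pure term obtained by deleting the
annotations of its abstractions. The content of a normal type or kind is obtained
by replacing the arguments of its atoms by their contents. A pure term is
{\it typable in $\Gamma$} if it is the content of an object of some extension
$\Gamma\Delta$ of $\Gamma$.
\end{definition}

This is the notion of \cite{Dowek}. The variables of a typable term are object
variables, so we only consider pure terms in which no family variable of
$\Gamma$ is free.

\begin{definition}
We view a normal type as a binary tree. The children of the {\it node}
$\Pi x:A.B$ are its {\it domain} $A$ and its {\it codomain} $B$, and the
{\it leaves} are atoms. Nodes are occurrences, and we do not look inside atoms.
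The {\it local context} of a node is the list of the declarations $x:A$ of the
products in whose codomain it lies. The nodes {\it of a context} are those of the
types of its object variables.

The {\it skeleton} of a normal type or kind is the simple type defined by
$$\sk(P~u_1 \ldots u_k) = P \qquad \sk(Type) = * \qquad
  \sk(\Pi x:A.B) = \sk(A) \ra \sk(B)$$
The simple type assignment $\sk(\Gamma)$ is obtained by applying $\sk$ to each
declaration.
\end{definition}

Substituting an object and normalizing changes only the arguments of the leaves.
So it preserves the skeleton, and an induction gives the following well known
fact \cite{HHP}.

\begin{proposition}\label{skel}
If $u$ is an object of type $A$ in $\Gamma$, then $|u|$ has the simple type
$\sk(A)$ in $\sk(\Gamma)$. If $N$ is an atom which is a type of $\Gamma$, then
$|N|$ has the simple type $*$ in $\sk(\Gamma)$.
\end{proposition}

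\begin{definition}
A context $\Gamma$ is {\it simple} if
\begin{enumerate}
\item[(S1)] no variable of the local context of a leaf of $\Gamma$ is free in
this leaf, that is, no node of $\Gamma$ is a dependent product, and
\item[(S2)] any two leaves of $\Gamma$ with the same head are equal as terms.
\end{enumerate}
\end{definition}

\begin{theorem}\label{simple}
If $\Gamma$ is simple, a pure term is typable in $\Gamma$ if and only if it has a
simple type in an extension of $\sk(\Gamma)$. Hence typability in $\Gamma$ is
decidable in polynomial time.
\end{theorem}
\begin{proof}
One direction is Proposition~\ref{skel}. For the other, declare a new variable
$o:Type$ and translate simple types as follows. The head of a leaf of $\Gamma$ is
sent to this leaf, which is a type of $\Gamma$ by (S1) and is unique by (S2).
Every other atomic type is sent to $o$, and arrows are sent to arrows. For each
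object variable $x:A$ of $\Gamma$, the translation of $\sk(A)$ is $A$. So a simple
typing translates to a typing in an extension of $\Gamma$. Simple typability
reduces to first order unification \cite{Wand}, which is decidable in polynomial
time \cite{PW}. \qed
\end{proof}

\section{Post Correspondence Problem}

A {\it Post problem} is a list of pairs
$(\varphi_1,\psi_1),\ldots,(\varphi_n,\psi_n)$ of words over $\{a,b\}$. It is
{\it solvable} if
$\varphi_{i_1}\ldots\varphi_{i_m} = \psi_{i_1}\ldots\psi_{i_m}$ for some non-empty
sequence $i_1,\ldots,i_m$. The set of solvable problems is {\it r.e.-complete}: it
is recursively enumerable, and every recursively enumerable set is many-one
reducible to it \cite{Post,HU}.

With a single abstraction we can only rename or erase letters, so we restate the
problem with these operations. We build a directed graph whose vertices are called
{\it states}. It has two distinct states $s_0$ and $s_1$. For each $i$ it has a
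path from $s_0$ to $s_1$, with new intermediate states, whose length is the maximum
of $1$ and the lengths of $\varphi_i$ and $\psi_i$. If $e$ is the $j$-th edge of
this path, $\up(e)$ and $\low(e)$ are the $j$-th letters of $\varphi_i$ and
$\psi_i$, or the empty word $\varepsilon$ where there is no such letter. There is
one more edge, from $s_1$ to $s_0$, on which $\up$ and $\low$ are $\varepsilon$.
The source $\src(e)$ of an edge always differs from its target $\tgt(e)$.

Let $E$ consist of the edges and of a new symbol $e_0$, with $\tgt(e_0) = s_0$ and
$\src(e_0) = \up(e_0) = \low(e_0) = \varepsilon$. Let $L$ consist of $a$, $b$ and
the states. A {\it coding} is a map $\theta : E \ra L \cup \{\varepsilon\}$. We
extend it to a morphism from $(E \cup L)^*$ to $L^*$ which is the identity on $L$.
Besides the four codings above, we use the coding $\nil$ which sends all of $E$ to
$\varepsilon$.

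\begin{proposition}\label{post}
Consider the equations
\begin{equation}\label{words}
\src(w)\,s_1 = \tgt(w) \qquad\qquad \up(w) = \low(w)
\end{equation}
If the Post problem is solvable, they have a solution in $E^*$. If they have a
solution in $(E \cup L)^*$, the Post problem is solvable.
\end{proposition}
\begin{proof}
The walks from $s_0$ to $s_1$ are the non-empty sequences of the $n$ paths,
separated by the return edge. So the Post problem is solvable if and only if
$\up(w') = \low(w')$ for such a walk $w'$. In this case $w = e_0w'$ satisfies
(\ref{words}).

Conversely, let $w$ satisfy (\ref{words}). Comparing lengths in the first equation
shows that $e_0$ occurs exactly once, say $w = w_1e_0w_2$. The equation then splits
into
$$\src(w_1) = \tgt(w_1) \qquad\qquad \src(w_2)\,s_1 = s_0\,\tgt(w_2)$$
So $w_1$ contains no edge, and $w_2$ is a walk from $s_0$ to $s_1$ if each
$\ell \in L$ is read as a loop at the vertex $\ell$. No edge meets $a$ or $b$, so
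these two letters do not occur in $w_2$. Deleting the states from $w_2$ leaves a
walk $w'$ of the original graph. In the second equation of (\ref{words}), cancel
$w_1$ and delete the states. This gives $\up(w') = \low(w')$. \qed
\end{proof}

\section{Undecidability of Typability in All Other Contexts}

\begin{definition}
A {\it system} is a non-empty list $M_1,\ldots,M_n$ of pure terms. A {\it typing}
of it consists of an extension $\Gamma\Delta$ and of objects of $\Gamma\Delta$
with contents $M_1,\ldots,M_n$. In a system, $M \approx M'$ abbreviates the two
terms $(h~M)$ and $(h~M')$, where $h$ is a variable used nowhere else.
\end{definition}

In any typing, the two sides of $M \approx M'$ have the same type. Conversely, if
both have type $A$, we can declare $h:A \ra A$. Similarly, a system has a typing if
and only if the term $(h~M_1 \ldots M_n)$ is typable, for a new variable $h$: if
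$M_i$ has type $A_i$, we declare $h:A_1 \ra \cdots \ra A_n \ra A_1$.

We first show that every node of a context can be reached without abstraction.

\begin{proposition}\label{access}
Let $N$ be a node of $\Gamma$. There are a list $\Delta_N$ of declarations of object
variables, containing the local context of $N$, a system $S_N$ without abstraction,
and a term $p_N$ of $S_N$, such that $S_N$ has a typing in $\Gamma\Delta_N$, and
$p_N$ has type $N$ in every typing of $S_N$.
\end{proposition}
\begin{proof}
By induction on the depth of $N$. If $N$ is the type of the variable $x$, take
$\Delta_N$ empty and $S_N = p_N = x$. Suppose the statement holds for
$N = \Pi y:A.B$, where $y$ is chosen new. For both children of $N$, add $y:A$ to
$\Delta_N$ and add the terms $y$ and $(p_N~y)$ to $S_N$. In every typing, $y$ has
type $A$ and $(p_N~y)$ has type $B$. Take $p_A = y$ and $p_B = (p_N~y)$. \qed
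\end{proof}

\begin{definition}
Let $\Gamma$ be a context which is not simple. If (S1) fails, let
$\kappa(\Gamma) = 0$. Otherwise let $\kappa(\Gamma)$ be the least total number of
abstractions in $|N|$ and $|N'|$, where $N$ and $N'$ are unequal leaves of $\Gamma$
with the same head.
\end{definition}

The next proposition extracts from $\Gamma$ two different instances of a type with
one parameter, whatever the kinds of the families of $\Gamma$ may be.

\begin{proposition}\label{extract}
Assume that $\Gamma$ is not simple. There is a system $S_0$ of normal terms, with
$\kappa(\Gamma)$ abstractions in all, containing variables $c,d$ and terms $p,q$
without abstraction, with the following properties.
\begin{enumerate}
\item In every typing of $S_0$, the type of $c$ is an atom and the types of $p$ and
$q$ are different.
\item There are a typing of $S_0$ in an extension $\Gamma\Delta_0$ by object
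variables, a type $O$ of $\Gamma\Delta_0$ and a normal type $Q$ of
$\Gamma\Delta_0[z:O]$, such that $c$ and $d$ have type $O$, $p$ has type
$Q[z \la c]$ and $q$ has type $Q[z \la d]$.
\end{enumerate}
\end{proposition}
\begin{proof}
If (S1) fails, let $N$ be a leaf which contains a variable of its local context, and
let $N'$ be a copy of $N$ in which the local variables are renamed. Otherwise, let
$N$ and $N'$ be leaves as in the definition of $\kappa(\Gamma)$. Apply
Proposition~\ref{access} to $N$ and $N'$, with disjoint sets of new variables. In
both cases $N \neq N'$.

There are a normal type $H = \Pi z_1:A_1 \ldots \Pi z_l:A_l.R$ of $\Gamma$ and normal
objects $u_j, u'_j$ of $\Gamma\Delta_N\Delta_{N'}$ such that, if $G$ is declared with
type $H$, then $(G~u_1 \ldots u_l)$ has type $N$ and $(G~u'_1 \ldots u'_l)$ has type
$N'$. In the first case, the declarations $z_j:A_j$ are the local context of $N$, $R$
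is $N$, and the $u_j$ and $u'_j$ are the two copies of the local variables. In the
second case, $N = (P~u_1 \ldots u_l)$ and $N' = (P~u'_1 \ldots u'_l)$, the
declarations $z_j:A_j$ are those of the kind of $P$, and $R = (P~z_1 \ldots z_l)$.

Take new variables $G,c,d,m_1,\ldots,m_l$ and let
$$p = (G~(m_1~c) \ldots (m_l~c)) \qquad\qquad q = (G~(m_1~d) \ldots (m_l~d))$$
The system $S_0$ consists of $S_N$, $S_{N'}$, the terms $c,d,p,q$, and
$$c \approx p_N \qquad (G~|u_1| \ldots |u_l|) \approx p_N \qquad
  (G~|u'_1| \ldots |u'_l|) \approx p_{N'}$$

In any typing, $c$ has type $N$, and $G$ has a type
$\Pi z_1:B_1 \ldots \Pi z_l:B_l.Y$. Some $z_j$ is free in $Y$, since otherwise
$N = Y = N'$. The types of $p$ and $q$ are obtained from $Y$ by substituting neutral
terms. At an occurrence of $z_j$, one has $(m_j~c)$ and the other has $(m_j~d)$. So
they are different.

For the second property, let $O = N$. Extend $\Gamma\Delta_N\Delta_{N'}$ with $G:H$,
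$c:O$, $d:O$, then with
$$m_j : \Pi z:O.A_j[z_1 \la (m_1~z),\ldots,z_{j-1} \la (m_{j-1}~z)]
  \qquad (j = 1,\ldots,l)$$
and then with the variables needed for $\approx$. Take
$Q = R[z_1 \la (m_1~z),\ldots,z_l \la (m_l~z)]$. \qed
\end{proof}

Now fix a Post problem. We regard the elements of $L$ as new variables, and we take
further variables $z$ and $x_e$ for $e \in E$. For a word
$w = \ell_1 \ldots \ell_m$ over $E \cup L$, we write $w \cdot t$ for
$(\ell_1~(\ldots(\ell_m~t)\ldots))$, where each $e \in E$ is read as $x_e$.

Let $I = \lambda y:U.y$ be a normal term, and let $X$ be a normal term in which each
$x_e$ is applied to at most one argument and $z$ to none. For a coding $\theta$ and a
neutral term $t$, substitute simultaneously in $X$ the term $t$ for $z$, and for each
$x_e$ the variable $\theta(e)$, or $I$ if $\theta(e) = \varepsilon$. The only redexes
have the form $(I~t')$. Contracting them creates no other redex, because they are not
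applied to an argument. We write $X\langle\theta,t\rangle$ for the normal form.

\begin{proposition}\label{chain}
Let $X$ be as above, with $z$ free in $X$. There is a word $w \in (E \cup L)^*$ such
that, for all codings $\theta,\theta'$ and all $\pi,\pi' \in L^*$,
$$X\langle\theta,\pi \cdot c\rangle = X\langle\theta',\pi' \cdot c\rangle
  \quad\mbox{implies}\quad \theta(w)\,\pi = \theta'(w)\,\pi'$$
\end{proposition}
\begin{proof}
By induction on $X$. Write $X = w_0 \cdot X_0$ with $w_0$ as long as possible. Then
$X\langle\theta,t\rangle = \theta(w_0) \cdot X_0\langle\theta,t\rangle$. If $X_0 = z$,
take $w = w_0$.

Otherwise $X_0$ is an abstraction, a product, or a term $(h~t_1 \ldots t_n)$ with
$n \geq 1$. In the last case $h$ is neither $z$ nor an $x_e$, and $n \geq 2$ if
$h \in L$. In each case $X_0\langle\theta,t\rangle$ is computed componentwise, and it
does not have the form $(\ell~t')$ with $\ell \in L$. Given the equality in the
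statement, remove from both sides the longest prefix of letters of $L$. We get
$X_0\langle\theta,\pi \cdot c\rangle = X_0\langle\theta',\pi' \cdot c\rangle$, and so
the same equality holds for each component of $X_0$. Choose a component in which $z$
is free, and take the word given for it by the induction hypothesis. \qed
\end{proof}

\begin{theorem}\label{main}
If $\Gamma$ is not simple, the set of pure terms typable in $\Gamma$ is r.e.-complete.
So is its restriction to normal terms with at most $\kappa(\Gamma)+1$ abstractions. If
$\kappa(\Gamma) = 0$, in particular if a node of $\Gamma$ is a dependent product, so is
its restriction to normal terms whose only abstraction is one occurrence of
$\lambda y.y$.
\end{theorem}
\begin{proof}
These sets are recursively enumerable, since the judgements are decidable. Given a
Post problem, we build a system which has a typing if and only if the problem is
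solvable.

Take new variables $f,g,K,v,v'$ and fix an order on $E$. For a coding $\theta$, let
$\theta^f$ be the list of the variables $\theta(e)$, for $e \in E$, with $f$ in place
of $\varepsilon$. Let
$$\begin{array}{lll}
M_1 = (g~\nil^f~c) \qquad & M_3 = (g~\src^f~(s_1~c)) \qquad & M_5 = (g~\up^f~c)\\
M_2 = (g~\nil^f~d) & M_4 = (g~\tgt^f~c) & M_6 = (g~\low^f~c)
\end{array}$$
and let $M_j^a = M_j[f \la a]$ and $M_j^b = M_j[f \la b]$. The system consists of
$S_0$, of $(a~c) \approx c$, and of the three terms
\begin{gather}
(K~a~M_1^a \ldots M_6^a) \qquad\qquad (K~b~M_1^b \ldots M_6^b) \label{copy}\\
(K~(\lambda y.y)~p~q~v~v~v'~v') \label{use}
\end{gather}
Gathering the system under a new head variable gives a normal term $t$, computable
from the Post problem. Its abstractions are those of $S_0$ and the one in (\ref{use}).

Assume that the system has a typing. The variable $f$ does not occur in the system, so
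we may assume that it is not declared. The type of $g$ begins with products binding
variables which we name $x_e$ ($e \in E$) and $z$. Let $X$ be what follows them. The
terms $c$ and $(a~c)$ have an atomic type, and $M_1^a = (g~a \ldots a~c)$ is
well-typed. So the type of each $x_e$ has the skeleton of the type of $a$, and the type
of $z$ is an atom. Hence in $X$, annotations included, each $x_e$ is applied to at most
one argument and $z$ to none.

Let $X_j$ be the normal term obtained from $X$ by substituting the arguments of $M_j$
for the $x_e$ and $z$. The type of $M_j^a$ is $X_j[f \la a]$. It does not contain $g$,
since $g$ cannot occur in its own type.

The type of $K$ has the form $\Pi f:D.\Pi y_1:Y_1 \ldots \Pi y_6:Y_6.Z$. The first term
of (\ref{copy}) gives
$$Y_j[f \la a,\, y_1 \la M_1^a,\ldots,y_{j-1} \la M_{j-1}^a] = X_j[f \la a]$$
where both sides are normal. Each $M_i^a$ contains $g$, so no $y_i$ is free in $Y_j$.
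Thus $Y_j[f \la a] = X_j[f \la a]$. The second term of (\ref{copy}) gives
$Y_j[f \la b] = X_j[f \la b]$. It follows that $Y_j = X_j$. Indeed, these terms could
only differ at a place where one has $f$ and the other has another variable, and this
variable would have to be both $a$ and $b$.

Let $I = \lambda y:U.y$ be the annotated abstraction in (\ref{use}). The six terms
$\nf(X_j[f \la I])$ are the types of $p,q,v,v,v',v'$ respectively. With
Proposition~\ref{extract} we get
\begin{gather*}
X\langle\nil,c\rangle \neq X\langle\nil,d\rangle\\
X\langle\src,(s_1~c)\rangle = X\langle\tgt,c\rangle \qquad\qquad
X\langle\up,c\rangle = X\langle\low,c\rangle
\end{gather*}
The first line shows that $z$ is free in $X$. The second shows that the word given by
Proposition~\ref{chain} satisfies (\ref{words}). By Proposition~\ref{post}, the Post
problem is solvable.

Conversely, assume that it is solvable, and let $w \in E^*$ satisfy (\ref{words}). Take
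$\Delta_0$, $O$ and $Q$ from Proposition~\ref{extract}. Let $X = Q[z \la w \cdot z]$ and
define $X_j$ as before. Extend $\Gamma\Delta_0$ with $\ell:O \ra O$ for each
$\ell \in L$, and with
$$\begin{array}{l}
g : \Pi (x_e:O \ra O)_{e \in E}.\Pi z:O.X\\
K : \Pi f:O \ra O.(X_1 \ra \cdots \ra X_6 \ra O)\\
v : Q[z \la \tgt(w) \cdot c]\\
v' : Q[z \la \up(w) \cdot c]
\end{array}$$
The terms (\ref{copy}) are well-typed, and $(a~c)$ and $c$ both have type $O$. For
$I = \lambda y:O.y$, the terms $\nf(X_j[f \la I])$ are the instances of $Q$ at
$$c \qquad d \qquad (\src(w)s_1) \cdot c \qquad \tgt(w) \cdot c \qquad
  \up(w) \cdot c \qquad \low(w) \cdot c$$
By (\ref{words}) they are the types of $p,q,v,v,v',v'$. So (\ref{use}) is well-typed too,
and $t$ is typable. \qed
\end{proof}

\begin{remark}
One abstraction thus suffices in the context of \cite{Dowek}, which declares
$F:\Pi x:T.((P~x) \ra T)$. It also suffices in
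$$[T:Type;~P:T \ra Type;~F:\Pi x:T.(P~x)]$$
No shorter context gives undecidability, since every context with at most two
declarations is simple. Finally, it suffices in the following context, where no
dependent product is written:
$$[T:Type;~P:T \ra Type;~c_1:T;~c_2:T;~p_1:(P~c_1);~p_2:(P~c_2)]$$
If $p_2$ is removed, the context becomes simple and typability becomes decidable.
\end{remark}

\begin{corollary}\label{check}
Let $A$ be a normal type of $\Gamma$. The set of the contents of the objects of type $A$
in $\Gamma$ is r.e.-complete if $A$ is inhabited in $\Gamma$ and $\Gamma[x:A]$ is not
simple. Otherwise it is decidable in polynomial time.
\end{corollary}
\begin{proof}
If $A$ is not inhabited, the set is empty. If $\Gamma[x:A]$ is simple, the proof of
Theorem~\ref{simple}, with $A$ in place of $o$, shows that it is the set of terms of
simple type $\sk(A)$ in $\sk(\Gamma)$.

In the remaining case, let $\Gamma \vdash t_0:A$, and let $t$ be the term built in
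Theorem~\ref{main} for the context $\Gamma[x:A]$. The extension used there to type $t$
declares only object variables $y_1,\ldots,y_m$, whose names and order do not depend on
$w$. Consider
$$((\lambda x.((\lambda x'.x)~(\lambda y_1 \ldots \lambda y_m.t)))~|t_0|)$$
If the Post problem is solvable, this term can be given the type $A$ in $\Gamma$.
Conversely, in any typing of this term, its type is the annotation of $x$. If this type
is $A$, then $t$ is typable in $\Gamma[x:A]$, and the Post problem is solvable. \qed
\end{proof}

\section{Decidability of Typability without Abstraction}

We show that a typing of a term without abstraction can be pruned to one of bounded size.
Some care is needed, since the objects which occur inside types must remain well-typed.
We first recall the usual reconstruction of annotations in normal terms (see also
\cite{BS}).

\begin{proposition}\label{recon}
Two normal types of a context $\Theta$ with the same content are equal. One can decide
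whether a given expression is the content of a normal type of $\Theta$, and if so compute
this type.
\end{proposition}
\begin{proof}
Given a normal type $A$ and a normal pure term $u$, we compute, by recursion on $u$, the
only possible normal object of type $A$ with content $u$, or we fail. If
$u = \lambda x.u_0$, then $A$ must be a product $\Pi x:B.C$, the annotation must be $B$,
and we continue with $u_0$ and $C$ in $\Theta[x:B]$. If $u = (x~u_1 \ldots u_k)$, the type
of $x$ determines the type required for $u_1$, hence the annotated $u_1$, hence the type
required for $u_2$, and so on. At the end we compare the resulting type with $A$. Atoms are
treated in the same way, starting from the kind of their head, and products are treated
componentwise. \qed
\end{proof}

\begin{definition}
Let $o$ be a new family variable of kind $Type$. The relation $B' \sqsubseteq B$ between
normal types or kinds, where $o$ does not occur in $B$, is defined inductively:
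$o \sqsubseteq A$ for every type $A$; $N' \sqsubseteq N$ for atoms with the same content;
$Type \sqsubseteq Type$; and $\Pi x:A'.B' \sqsubseteq \Pi x:A.B$ if $A' \sqsubseteq A$ and
$B' \sqsubseteq B$. For contexts, $\Theta' \sqsubseteq \Theta$ means that for each
declaration $x:B'$ of $\Theta'$ other than that of $o$, there is a declaration $x:B$ in
$\Theta$ with $B' \sqsubseteq B$.
\end{definition}

If $A' \sqsubseteq A$, the content of $A'$ is determined by $A$ and $\sk(A')$. Moreover,
taking contents commutes with substitution and normalization. So $B' \sqsubseteq B$ and
$|u'| = |u|$ imply $\nf(B'[x \la u']) \sqsubseteq \nf(B[x \la u])$, when these terms are
well-typed.

\begin{proposition}\label{transfer}
Let $\Theta' \sqsubseteq \Theta$, and let $u$ be a normal term with $\Theta \vdash u:B$,
where $B$ is normal. Assume that $u$ is an object or a family variable applied to objects,
and that $|u|$ has the simple type $\sigma$ in $\sk(\Theta')$.
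\begin{enumerate}
\item If $u$ is not an abstraction, there are normal $u'$ and $B'$ with $|u'| = |u|$,
$\Theta' \vdash u':B'$, $B' \sqsubseteq B$ and $\sk(B') = \sigma$.
\item If $B' \sqsubseteq B$ is a type of $\Theta'$ and $\sk(B') = \sigma$, there is a normal
$u'$ with $|u'| = |u|$ and $\Theta' \vdash u':B'$.
\end{enumerate}
\end{proposition}
\begin{proof}
By induction on $u$, proving 1 before 2.

1. The case of a variable is immediate. Let $u = (u_0~u_1)$, where $|u_0|$ and $|u_1|$ have
the simple types $\tau \ra \sigma$ and $\tau$. By induction we get $u'_0$, whose type has
skeleton $\tau \ra \sigma$ and so is a product $\Pi x:C'.D'$. The type of $u_0$ is then
$\Pi x:C.D$, with $C' \sqsubseteq C$ and $D' \sqsubseteq D$. Part 2 for $u_1$ gives $u'_1$ of
type $C'$. The type of $(u'_0~u'_1)$ is
$\nf(D'[x \la u'_1]) \sqsubseteq \nf(D[x \la u_1]) = B$.

2. Let $u = \lambda x:C.u_0$. Then $\sigma$ is an arrow, so $B' = \Pi x:C'.D'$ and
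$B = \Pi x:C.D$. Apply the induction hypothesis to $u_0$ and
$\Theta'[x:C'] \sqsubseteq \Theta[x:C]$. If $u$ is not an abstraction, part 1 gives $u'$ of a
type $B'' \sqsubseteq B$ with $\sk(B'') = \sk(B')$. So $|B''| = |B'|$, and $B'' = B'$ by
Proposition~\ref{recon}. \qed
\end{proof}

\begin{theorem}\label{free}
There is an algorithm which, given a context $\Gamma$ and a pure term $t$ without
abstraction, decides whether $t$ is typable in $\Gamma$.
\end{theorem}
\begin{proof}
Assume that $t$ is an object of $\Gamma\Delta$. Let $x_1:A_1,\ldots,x_r:A_r$ be, in order,
the declarations of $\Delta$ whose variables occur in $t$. We consider the nodes of $\Gamma$
and of $A_1,\ldots,A_r$. Let $m$ be the sum of the sizes of $\Gamma$ and $t$.

\medskip\noindent{\it Links.}
For a subterm $u = (x~u_1 \ldots u_j)$ of $t$, let $\nu(u)$ be the node reached from the root
of the type of $x$ by passing $j$ times to the codomain. The $u_i$ are neutral, so the type
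of $u$ is $\nu(u)$ with $u_1,\ldots,u_j$ substituted for its local variables. For each
application $(u~u')$ in $t$, the node $\nu(u)$ is a product, which we call {\it used}. Its
domain $\delta$ and the node $\nu(u')$ become equal after these substitutions. We {\it link}
each node of $\delta$ to the node at the same position in $\nu(u')$.

Consider the equivalence relation generated by the links. Equivalent nodes have the same
skeleton, and equivalent products have equivalent domains and equivalent codomains. A node is
{\it active} if it is equivalent to a node of $\Gamma$ or to a used node.

We claim that the children of an inactive node are inactive. Let $N$ have an inactive parent.
Then $N$ is not a node of $\Gamma$. It is not of the form $\nu(u)$ or $\delta$ as above, since
these nodes are roots or children of used nodes. In particular it is not used. Moreover, if $N$
is linked to $N'$, then the parents of $N$ and $N'$ are linked, so $N'$ has an inactive parent
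too. The whole class of $N$ therefore consists of nodes with inactive parents, which proves the
claim.

There are at most $m$ active classes. The nodes of a branch have skeletons of different sizes,
so they lie in different classes. Hence each type has fewer than $2^m$ active nodes, and there
are fewer than $m2^m$ active nodes in all.

\medskip\noindent{\it Simple types.}
Let $\tau(N)$ be $o$ if $N$ is inactive, the head of $N$ if $N$ is an active leaf, and
$\tau(A) \ra \tau(B)$ if $N$ is an active product with children $A$ and $B$. Then $\tau(N)$
depends only on the class of $N$, and it is $\sk(N)$ for the nodes of $\Gamma$. Let $\Sigma$ be
$\sk(\Gamma)$ extended with the $x_i:\tau(A_i)$. Let $\Sigma_N$ be $\Sigma$ extended with
$y:\tau(A)$ for each declaration $y:A$ of the local context of $N$. Used nodes are active and
$\tau(\delta) = \tau(\nu(u'))$. So, by induction, each subterm $u$ of $t$ has the simple type
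$\tau(\nu(u))$ in $\Sigma$.

We claim that, for each active leaf $N$, the term $|N|$ has the simple type $*$ in $\Sigma_N$ and
has size at most $m^{m2^m}$. Used nodes are products, so $N$ is joined to a leaf of $\Gamma$ by a
chain of fewer than $m2^m$ links. The content of a leaf of $\Gamma$ has size at most $m$, and has
type $*$ by Proposition~\ref{skel}. It remains to cross one link, from $N'$ to $N$.

Identify the local variables of $N$ and $N'$ which are bound at the same positions inside $\delta$
and $\nu(u')$. Their domains are linked, so they have the same simple types. Then
$|N|\rho = |N'|\rho'$, where $\rho$ and $\rho'$ replace each remaining local variable by a subterm
of $t$ of the same simple type. Thus the size of $|N|$ is at most $m$ times that of $|N'|$. If
$|N'|$ has type $*$, so has $|N'|\rho' = |N|\rho$. A term without abstraction has at most one simple
type under a given assignment. So in a derivation for $|N|\rho$, each substituted term $\rho(y)$
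has the type of $y$ in $\Sigma_N$. Replacing it by $y$ gives a derivation for $|N|$. This proves
the claim.

\medskip\noindent{\it Pruning.}
Let $A_i^\circ$ be $|A_i|$ with each maximal inactive node replaced by $o$. We construct a
well-formed context
$$\Theta' = \Gamma[o:Type][x_1:A'_1] \ldots [x_r:A'_r]
  \qquad\mbox{with}\qquad |A'_i| = A_i^\circ$$
We treat $A_1,\ldots,A_r$ in turn, and in each of them we treat domains before codomains. Suppose
that we reach a node $N$ of $A_i$. Let $\Theta_N$ be the part of $\Gamma\Delta$ which precedes
$x_i$, followed by the local context of $N$. Let $\Theta'_N \sqsubseteq \Theta_N$ be the part of
$\Theta'$ already built, followed by the pruned local context.

If $N$ is inactive, we take the type $o$. If $N$ is an active product, we treat its children and
form their product. Let $N$ be an active leaf. By the last claim, the free variables of $|N|$ are
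in $\Sigma_N$. They are also declared in $\Theta_N$. So they are declared in $\Theta'_N$, with the
skeletons given by $\Sigma_N$, and $|N|$ has type $*$ in $\sk(\Theta'_N)$. Part 1 of
Proposition~\ref{transfer} gives a type of $\Theta'_N$ with content $|N|$.

Finally, $\Theta' \sqsubseteq \Gamma\Delta$ and $t$ has a simple type in $\sk(\Theta')$. By part 1
of Proposition~\ref{transfer} again, $t$ is an object of $\Theta'$.

\medskip\noindent{\it The algorithm.}
The sizes of the $A_i^\circ$ are bounded by a computable function of $m$. Their free variables are
among $o$ and the variables of $\Gamma$ and $t$. So there are finitely many candidates for the order
of the $x_i$ and for the $A_i^\circ$. For each candidate, we try to reconstruct $\Theta'$ by
Proposition~\ref{recon}, and we check whether $t$ is an object of $\Theta'$. The term $t$ is typable
if and only if some candidate succeeds. \qed
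\end{proof}

\section{Contexts in Which More Abstractions Are Needed}

Theorems~\ref{main} and~\ref{free} give the exact threshold when $\kappa(\Gamma) = 0$. We now show
that in general the bound of Theorem~\ref{main} must depend on the context.

\begin{proposition}\label{unbounded}
For each $n \geq 1$ there is a non-simple context $\Gamma_n$, with $\kappa(\Gamma_n) = 4n$, in which
typability of terms with fewer than $n$ abstractions is decidable in polynomial time.
\end{proposition}
\begin{proof}
Let $B_i = T_i \ra T_i \ra T_i$, $k_i = \lambda y:T_i.\lambda y':T_i.y$ and
$k'_i = \lambda y:T_i.\lambda y':T_i.y'$. The context $\Gamma_n$ declares $T_1,\ldots,T_n:Type$ and
$$P:B_1 \ra \cdots \ra B_n \ra Type \qquad p_1:(P~k_1 \ldots k_n) \qquad
  p_2:(P~k'_1 \ldots k'_n)$$
Let $t$ have fewer than $n$ abstractions. We show that $t$ is typable in $\Gamma_n$ if and only if it
has a simple type under an assignment containing $p_1:P_1$ and $p_2:P_2$, where $P_1$ and $P_2$ are
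distinct atomic types. Such a simple typing translates to a typing in $\Gamma_n$, as in
Theorem~\ref{simple}.

Conversely, let $t'$ be an object with content $t$ in an extension of $\Gamma_n$. The {\it result} of
a type is the head of its last leaf. Choose $i$ such that no abstraction of $t$ receives in $t'$ a type
with result $T_i$. Define $\sk'$ like $\sk$, except that a leaf $(P~u_1 \ldots u_n)$ is sent to $P_1$
if $u_i = k_i$ and to $P_2$ otherwise. The induction which proves Proposition~\ref{skel} works for $t'$
and $\sk'$, provided that $\sk'(\nf(C[x \la u'])) = \sk'(C)$ whenever $(u~u')$ is an application of
$t'$, outside the annotations, and $u$ has type $\Pi x:B.C$.

So let $(P~u_1 \ldots u_n)$ be a leaf of $C$. If $u_i$ is $k_i$ or $k'_i$, it is unchanged by the
substitution. Otherwise the head variable $h$ of $u_i$ is free in $u_i$, and its type has result $T_i$.
If $h \neq x$, it remains the head variable. If $h = x$, the type of $u'$ has result $T_i$. Write $u'$
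as a term $u''$, which is not an application, followed by arguments. The type of $u''$ also has result
$T_i$, so $u''$ is a variable by the choice of $i$, and it becomes the head variable. In both cases
$\nf(u_i[x \la u'])$ has a free head variable, so it is not $k_i$. \qed
\end{proof}

\begin{remark}
The least number of abstractions for which typability in $\Gamma_n$ is undecidable thus lies between
$n$ and $4n+1$. So the linear dependence on $\kappa(\Gamma)$ in Theorem~\ref{main} is optimal up to a
constant factor. We have not determined the exact threshold for each context with $\kappa(\Gamma) > 0$,
nor the complexity of the problem decided in Theorem~\ref{free}.
\end{remark}

\end{document}
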